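# One lemma simulates the 22 reduction rules for maximum weight independent set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatshelle, Langedal and Großmann showed that edge expansion, domination and clique fold simulate 22 standard reduction rules for maximum weight independent set. Their proof constructs a separate sequence of operations for each of nine general rules. We replace these constructions by one short induction with two immediate corollaries. Each general rule then follows from an observation about independent sets in the original graph.

## 1. The theorem and previous work

Graphs have positive vertex weights w, and a vertex whose weight becomes zero is discarded. For a vertex set J, let w(J) be its weight, N(J) its set of neighbours outside J, and N[J] = J ∪ N(J). Let α(G) be the maximum weight of an independent set. The three operations of [1] are:

- **Edge expansion.** For non-adjacent a and b, add the edge ab and a new vertex of weight w(a) + w(b) adjacent to N[a] ∪ N[b].
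- **Domination.** If u ≠ v, N[u] ⊆ N[v] and w(u) ≥ w(v), delete v.
- **Clique fold.** If N(v) is a clique, delete v and its neighbours of weight at most w(v), and subtract w(v) from the weights of its other neighbours. The *offset* of this step is w(v).

Write G ⇒ H if these operations turn G into H. Edge expansion preserves α, because replacing {a,b} by the new vertex is a weight-preserving bijection between independent sets. Domination also preserves α, and a clique fold lowers α by its offset [3].

The first assertion below is the main theorem of [1, Section 4]. The 22 rules are those of [1, Table 1], taken from the survey [2]. They are recalled in Section 3.

**Theorem.** *Suppose one of the 22 rules turns G into G′. Then G ⇒ H for a graph H that is equivalent to G′, meaning that |V(H)| = |V(G′)| and α(H) = α(G′).*

*Moreover, H is isomorphic to G′ as a weighted graph, except in one case of Weighted Funnel and two cases of V-Shape. In those cases G′ ⇒ H with offset 0.*

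**The previous proof.** The only proof I know is the one in [1, Section 4 and Appendix A]. It first shows that any vertex set can be expanded into a clique. It then gives nine separate simulations, most following the recipe "expand, dominate, fold", and tracks the intermediate graphs in each. Extended Single-Edge needs its own iterative construction, and V-Shape needs four cases and an auxiliary rule. The remaining rules are basic operations or are listed as special cases.

**What is new.** We expand only those independent subsets of a region S that meet a chosen set X. This leaves G − X unchanged, so one lemma serves both the rules that delete vertices and the rules that fold them. We also fold at an arbitrary independent set, which makes all the general folding and inclusion rules instances of one statement. No further operation sequence has to be designed for any of the nine general rules. The proof uses no result of [1], and it closes two gaps in the argument there (Section 4).

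**Credit.** The case X = S of our lemma is the clique expansion of [1], and the idea of leaving some pairs unexpanded appears in its treatment of Extended Single-Edge. As reductions, Corollaries A and B descend from the two meta-reductions of Lamm et al. [3]. Corollary A with |X| = 1 is their neighbor removal. Corollary B with A = {v} and S = N[v] is the extended struction of Gellner et al. [4], simulated as in [1].

## 2. The lemma

In this section, neighbourhoods N(·) refer to the original graph G.

**Lemma.** *Let X ⊆ S ⊆ V(G). Edge expansions turn G into the graph formed by G − X and a clique with one vertex [J] for each independent set J ⊆ S that meets X. The vertex [J] has weight w(J), and its neighbours in G − X are the vertices that lie in S ∪ N(J).*

*Proof.* Induct on |S|; the case S = ∅ is trivial. Pick s ∈ S, outside X if possible, and apply the lemma to X∖{s} ⊆ S∖{s}. In the resulting graph, s is non-adjacent to [J] exactly when J ∪ {s} is independent. Expand s with each such [J], and call the new vertex [J ∪ {s}].

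This vertex has the required weight. It inherits adjacency to the old clique from [J], and adjacency to the earlier new vertices from s, so it extends the clique. Its neighbours in G − X are those in

(S∖{s}) ∪ N(J) ∪ N[s] = S ∪ N(J ∪ {s}).

Now s is adjacent to the whole clique. If s ∉ X, we are done. If s ∈ X, then X = S, and s itself serves as [{s}]. ∎

**Corollary A (deleting).** *Let X ⊆ N(p). If every independent subset of N(p) that meets X has weight at most w(p), then G ⇒ G − X with offset 0.*

*Proof.* Apply the lemma with S = N[p]. Each J that occurs meets X, so it lies in N(p) and has weight at most w(p). Each [J] is adjacent to p and to all other neighbours of p. Hence p dominates every [J]. ∎

**Corollary B (folding).** *Let A be an independent set, possibly empty, with N[A] ⊆ S. Call an independent set J ⊆ S* **better** *if w(J) > w(A). Then G ⇒ H with offset w(A), where H consists of G − S and a clique with one vertex [J] for each better set J. This vertex has weight w(J) − w(A), and its neighbours outside the clique are N(J)∖S.*

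*Proof.* Apply the lemma with X = S. If A = ∅, the result is H. Otherwise [A] has no neighbour outside the clique, and a clique fold at [A] gives H. ∎

If two vertices of this clique have the same outside neighbours, domination can delete the lighter one (either one, in a tie). We call this *pruning*.

## 3. Proof of the theorem

Each rule is stated in italics. To *include* an independent set A means to delete N[A], with offset w(A).

**1–5. Domination, Simplicial Weight Transfer, Degree 1, Triangle, Simplicial Vertex.** The first is the domination operation. The other four are clique folds.

### Instances of Corollary A

**6. Basic Single-Edge.** *If uv is an edge and w(N(u)∖N(v)) ≤ w(u), delete v.*

Take p = u and X = {v}. An independent subset of N(u) containing v lies in N(u)∖N(v).

**7. Extended Single-Edge.** *If uv is an edge and w(N(v)∖{u}) ≤ w(v), delete N(u) ∩ N(v).*

Take p = v and X = N(u) ∩ N(v). An independent subset of N(v) meeting X lies in N(v)∖{u}.

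### Instances of Corollary B

Here it suffices to name A and list the better sets. Unless stated otherwise, S = N[A].

**8–10. Struction, Neighborhood Folding, Generalized Neighborhood Folding.** *Replace N[v] by a clique with one vertex for each independent J ⊆ N(v) with w(J) > w(v). Give that vertex weight w(J) − w(v) and outside neighbours N(J)∖N[v].*

This is Corollary B with A = {v}. The two folding rules are cases with exactly one better set. (Deleting a neighbour u that lies in no better set is Corollary A with p = v and X = {u}.)

**11–14. Heavy Set, Heavy Vertex, Neighborhood Removal, Clique Neighborhood Removal.** *Include an independent set A if*

w(T) ≤ w(A ∩ N(T)) for every independent T ⊆ N(A). (∗)

Heavy Set has |A| = 2. The other three rules have A = {v} and require w(v) to be at least α(G[N(v)]), or at least an upper bound on it.

There is no better set. Indeed, if J ⊆ N[A] is independent and T = J∖A, then J ∩ A is disjoint from N(T), so

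w(J) ≤ w(J ∩ A) + w(A ∩ N(T)) ≤ w(A).

**15–16. Extended Twin, Twin.** *Let u and v be non-adjacent with N(u) = N(v), and put t = w(u) + w(v).*

- *(a) If no independent subset of N(v) has weight above t, include u and v.*
- *(b) If I is the only such subset, replace N[{u,v}] by one vertex of weight w(I) − t, adjacent to the remaining neighbours of I.*
- *(c) Otherwise merge u and v into one vertex of weight t.*

*Twin is the special case of (a) and (b) in which N(v) is an independent triple.*

For (a) and (b), take A = {u,v}. An independent subset of N[A] lies in A or in N(v). So there is no better set in (a), and I is the only one in (b). For (c), take A = ∅ and S = {u,v}, and prune [{u}] and [{v}].

**17. Vertex Cut.** *Let v be a cut vertex and C the vertex set of a component of G − v. Let I₁ and I₂ be maximum weight independent subsets of C and C∖N(v), respectively, and put d = w(v) + w(I₂) − w(I₁). Delete C, with offset w(I₁). Give v weight d if d > 0, and delete v otherwise.*

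Take A = I₁ and S = C ∪ {v}. Every better set contains v, so all better sets have the same outside neighbours N(v)∖C. A heaviest independent subset of S containing v is I₂ ∪ {v}. If d ≤ 0, there is no better set. If d > 0, prune all the others.

**18. Weighted Funnel.** *Let u ∈ N(v), and suppose N(v)∖{u} is a clique whose vertices have weight at most w(v). Put*

Q = {x ∈ N(v)∖N[u] : w(x) + w(u) > w(v)}.

*Join every x ∈ Q to N(u). If w(u) ≤ w(v), delete N[v]∖Q and add w(u) − w(v) to the weight of each x ∈ Q. If w(u) > w(v), delete N[v]∖(Q ∪ {u}) and subtract w(v) from the weight of u.*

Take A = {v}. The better sets are the pairs {u,x} with x ∈ Q, together with {u} if w(u) > w(v). Thus H and G′ have equally many vertices, and they are isomorphic if w(u) ≤ w(v).

If w(u) > w(v), apply Corollary B to G′ with A = ∅ and S = Q ∪ {u}. Pruning each [{x}], x ∈ Q, in favour of [{u,x}] leaves H. Hence α(G′) = α(H).

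**19. V-Shape.** *Let N(v) = {x,y}, with x and y non-adjacent and w(x) ≤ w(y). The three cases of this rule with w(v) ≥ w(x) are Weighted Funnel with u = y. If w(v) < w(x), subtract w(v) from the weights of x and y, and replace the neighbourhood of v by N({x,y})∖{v}.*

In the last case, take A = {v}. The better sets are {x}, {y} and {x,y}, so H and G′ have equally many vertices.

Apply Corollary B to G′ with A = ∅ and S = {v,x,y}, which is independent in G′. Every nonempty subset other than {x} and {y} has the same outside neighbours as S. The weight of S in G′ is w(x) + w(y) − w(v). Pruning down to [{x}], [{y}] and [S] therefore leaves H, so α(G′) = α(H).

### Three rules listed in [1] as special cases of Heavy Set

**20–21. Critical Weight Independent Set, Two Vertex Neighbor Removal.** *Put f(B) = w(B) − w(N(B)). The first rule includes an independent set A that maximises f among independent sets. The second includes a non-adjacent pair A = {u,v} with f(A) ≥ 0, when Neighborhood Removal applies to neither vertex, that is, when f({u}) < 0 and f({v}) < 0.*

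In both rules, f(A) ≥ f(B) for every B ⊆ A. Given T ⊆ N(A), let B = A∖N(T). Then N(B) ⊆ N(A)∖T, so

0 ≤ f(A) − f(B) ≤ w(A ∩ N(T)) − w(T).

This is (∗), so the argument for rules 11–14 applies.

**22. Almost Twin** [5]. *If u and v are non-adjacent, N(u) ⊆ N(v) and w(u) + w(v) ≥ α(G[N(v)]), include u.*

Let X be the neighbourhood of u in G. Expand u and v. The new vertex z dominates v, so delete v. An independent set of neighbours of z that meets X avoids u, and therefore has weight at most α(G[N(v)]) ≤ w(z). Corollary A with p = z deletes X.

Now z is the only neighbour of u, and a clique fold at u lowers its weight to w(v). The result is G − N[u], with z in place of v.

This proves the theorem. ∎

## 4. Remarks

**Two gaps that are closed.** For Basic Single-Edge, [1] expands all of N(u)∖N(v) into a clique and asserts that u dominates every new vertex. This can fail. Let y, y′ ∈ N(u)∖N[v] be non-adjacent, and let c be a common neighbour of u and v adjacent to neither. The vertex representing {y,y′} is not adjacent to c, so u does not dominate it. Our lemma with X = {v} never creates this vertex.

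Also, [1] proves Heavy Set only for pairs. This does not directly cover critical sets, which can have any size, or Almost Twin, where v need not belong to an optimal solution.

**The statement of Extended Twin (b).** As printed in [1], the folded vertex is joined to all of N(N[{u,v}]). The proof there joins it only to the remaining neighbours of I, as we do. This must be the intended rule, because the printed version is not a valid reduction. For example, take twins of weight 1 whose common neighbours p and q are adjacent and have weights 3 and 1. Attach a leaf of weight 10 to q. The optimum is 13, while the printed version gives 12.

**The number of expansions.** The counting statement of [1] also has a brief proof. Let i(G) be the number of nonempty independent sets. An expansion preserves i(G) and adds one vertex, and i(G) ≥ |V(G)| with equality exactly for cliques. So every maximal sequence of expansions ends in a clique after exactly i(G) − |V(G)| steps.
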